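\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
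\newcommand{\cU}{\mathcal U}
\newcommand{\bs}{\mathbf s}
\newcommand{\htop}{h_{\operatorname{top}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Infinite topological entropy for Euler flows]{Topological entropy can be infinite for time-periodic Euler flows with bounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 37B40, 76B47, 37K55}
\keywords{Topological entropy, Euler equations, Yudovich solutions, Time-periodic vortex patches}

\begin{document}

\begin{abstract}
We construct time-periodic solutions of the unforced Euler equations on the two-dimensional torus whose vorticity is bounded and whose period map has infinite topological entropy. The velocity can have any prescribed non-Lipschitz modulus of continuity. Moreover, infinite entropy is generic in a closed set of time-periodic solutions that contains the fluid at rest.
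\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the particle trajectories
\begin{equation}\label{eq:flow}
\tfrac{d}{dt}X^u_t(z)=u(t,X^u_t(z)),\qquad X_0^u(z)=z,
\end{equation}
of solutions to the unforced incompressible Euler equations
\begin{equation}\label{eq:euler}
\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0\qquad\text{on }\R\times\T^2.
\end{equation}
When the vorticity is bounded, $u$ is log-Lipschitz, and both the solution and its trajectories are determined by the initial data \cite{Yud63}. If $u$ has period one in time, the motion of the particles is described by the iterates of the area-preserving homeomorphism $X_1^u$, and its complexity by the topological entropy $\htop(X_1^u)$.

A Lipschitz velocity produces finite entropy \cite{Ito70,Bow71}. Following work on homeomorphisms of low regularity \cite{Yan80,dFHT21}, Johansson and Mescolini \cite{JM26} proved that a generic time-periodic vector field with a given non-Lipschitz Osgood modulus produces infinite entropy. Euler flows with bounded vorticity are their main motivation for this regularity class. Their fields, however, are obtained by inserting horseshoes by hand. They are not required to solve \eqref{eq:euler}, and the construction gives no bound on the vorticity. For actual Euler flows there are reasons to expect the opposite behavior. The entropy with respect to Lebesgue measure is controlled by the vorticity \cite{BCJ25}, and shrinking a horseshoe changes neither its entropy nor its vorticity. One might therefore expect an estimate $\htop(X_1^u)\le C\|\curl u\|_{L^\infty}$. We show that the entropy need not even be finite.

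\begin{theorem}\label{thm:exist}
There is a weak solution $u$ of \eqref{eq:euler} such that
\[
u(t+1,\cdot)=u(t,\cdot),\qquad \|\curl u\|_{L^\infty(\R\times\T^2)}\le 1,\qquad \htop(X_1^u)=\infty .
\]
\end{theorem}

In fact such solutions exist as soon as Lipschitz regularity is relaxed. We call $\omega\colon\R_+\to\R_+$ a \emph{non-Lipschitz modulus} if it is continuous, increasing and concave, with $\omega(0)=0$ and $s/\omega(s)\to0$ as $s\to0$. The space $C_{\rm per}(\R;c_\omega)$ of $1$-periodic fields with this modulus is defined in Subsection~\ref{subsec:notation}.

\begin{theorem}\label{thm:main}
For every non-Lipschitz modulus $\omega$ there is a closed set $\mathcal E\subset C_{\rm per}(\R;c_\omega)$, with $0\in\mathcal E$, such that
\begin{enumerate}
\item every $u\in\mathcal E$ is a weak solution of \eqref{eq:euler} with $\|\curl u\|_{L^\infty}\le1$;
\item $\htop(X_1^u)=\infty$ for all $u$ in a residual subset of $\mathcal E$.
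\end{enumerate}
In particular, Theorem~\ref{thm:exist} holds, with $u$ arbitrarily small in $C_{\rm per}(\R;c_\omega)$.
\end{theorem}

The set $\mathcal E$ is the closure of a class of nondegenerate time-periodic vortex patches, for which we prove a persistence result in Section~\ref{sec:patches}. The entropy is produced in three stages. In Section~\ref{sec:steady} we build steady patches with vorticity at most one and a separatrix whose saddles have an arbitrarily large eigenvalue $\lambda$. In Sections~\ref{sec:horseshoe} and~\ref{sec:block} we place a very weak vorticity jump on a streamline at distance about $d$ from the separatrix, and let it carry a wave of frequency about $d^{-1/2}$. A rapid oscillation usually splits a separatrix by an exponentially small amount. This wave travels with the fluid, however, and the splitting is at least $d^p$ for an \emph{absolute} exponent $p$. A particle then chooses among about $d^{-1/2}$ crests at each passage, and a passage takes time at most about $p\lambda^{-1}\log(1/d)$. The entropy is therefore at least a fixed multiple of $\lambda$. In Section~\ref{sec:proof} we insert a small copy of this flow at the center of symmetry of any given solution in the class, and conclude by Baire's theorem.

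\begin{remark}
The condition on $\omega$ is sharp, since Lipschitz fields have finite entropy. No Osgood condition is needed, because the bound on the vorticity already makes the flow unique.
\end{remark}

\begin{remark}
The vorticity does not control the entropy even for Lipschitz solutions. Lemma~\ref{lem:insert}, applied to $u=0$, gives $1$-periodic patch solutions with four analytic interfaces, $|\curl u|<1$ and arbitrarily large entropy.
\end{remark}

\begin{remark}
Genericity in Theorem~\ref{thm:main} is relative to $\mathcal E$. We make no claim about typical initial data, or about solutions with continuous vorticity.
\end{remark}

Chaotic motion has long been studied for point vortices \cite{AP82} and around vortex patches in an imposed shear \cite{PW90}, and Lagrangian chaos was proved for stochastically forced fluids in \cite{BBP22}. Baire arguments for the Euler equations have recently given generic small-scale creation \cite{AS26} and generic non-analyticity of trajectories \cite{LZ26}. We are not aware of an earlier Euler flow with bounded vorticity and infinite entropy. Non-rigid periodic and quasi-periodic patches have been constructed by Nash--Moser methods in \cite{BHM23,HHM23,HHR23,HHR24,FHM26}. Here we need a statement that applies to an arbitrary nested configuration and has polynomial constants. We obtain it by parametrizing the interfaces by their dynamics, in the spirit of the parametrization method of KAM theory \cite{dLGJV05}.

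Several other ideas come from earlier work. The passage from stable horseshoes to generic infinite entropy follows \cite{Yan80,JM26}. Creating entropy comparable to the eigenvalue of a saddle by making a separatrix oscillate goes back to Newhouse \cite{New78}, see also \cite{DN05}, and we measure the oscillation by a Melnikov integral \cite{Mel63}. The logarithmic strain at a corner of vorticity is the mechanism of Bahouri and Chemin \cite{BC94}, and our expansion near the corner is of the type used in \cite{KS14}. For steady states with or near such corners, see \cite{AW06,EH22,HTZ26}. Our steady states start from the rotating patches of \cite{Bur82,HMV13}, whose cat's eyes were described in \cite{HMW20}. Finally, placing a small vortex where a larger flow moves rigidly is reminiscent of \cite{CF13}.

\subsection{Notation}\label{subsec:notation}
We identify $\R^2$ with $\CC$ and $\T^2$ with $\CC/(\Z+\ii\Z)$. We write $\nabla^\perp=\ii\nabla$, $a\cdot b=\Re(\bar ab)$, $a\wedge b=\Im(\bar ab)$ and $B_r=\{|z|<r\}$. A set or function is \emph{symmetric} if it is invariant under $z\mapsto\ii z$ and $z\mapsto\bar z$. The potential of a measure $\mathfrak m$ is $\cN[\mathfrak m]=\frac1{2\pi}\log|\cdot|*\mathfrak m$, and $\cN[D]$ is the potential of the area measure of $D$. The Green function $G$ of $\T^2$ solves $\Delta G=\delta_0-1$, and $G-\frac1{2\pi}\log|\cdot|$ is symmetric and real analytic in $B_1$.

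The space $c_\omega$ is the closure of $C^\infty(\T^2;\R^2)$ in the norm $\|f\|_{C^0}+[f]_\omega$, where $[f]_\omega=\sup_{z\ne z'}|f(z)-f(z')|/\omega(\dist(z,z'))$. The space $C_{\rm per}(\R;c_\omega)$ consists of the continuous $1$-periodic maps $\R\to c_\omega$, with the supremum norm.

We write $f\asymp g$ if $cg\le f\le Cg$. A quantity depending on a small parameter $d$ is \emph{negligible} if it is $O(d^q)$ for every $q$.

\section{Topological entropy}\label{sec:entropy}

We use the definition by separated sets \cite{Bow71}.

\begin{definition}
Let $f$ be a continuous map of a compact metric space to itself. Let $s(N,\eta)$ be the largest cardinality of a set in which any two distinct points $z,z'$ satisfy $\max_{0\le j\le N}\dist(f^jz,f^jz')\ge\eta$. Then
\[
\htop(f)=\lim_{\eta\to0}\limsup_{N\to\infty}\frac1N\log s(N,\eta).
\]
\end{definition}

A vector field on a flat square torus of any size is \emph{admissible} if it is continuous, $1$-periodic in time, and log-Lipschitz in space uniformly in time. Such a field has a unique continuous flow. Replacing $u(t,z)$ by $R^{-1}u(t,Rz)$, on the dilated torus, does not change $\htop(X_1^u)$. When we compare an admissible field with a field on the plane, it is understood that the side of the torus is at least $10$, so that it contains $B_2$ isometrically.

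\begin{lemma}\label{lem:count}
Let $u$ be admissible, $n\ge1$ an integer and $T,\eta>0$. Suppose that for every $J\ge1$ there are $n^J$ trajectories, any two of which are at distance at least $\eta$ at some time in $[0,(J+1)T]$. Then $\htop(X_1^u)\ge T^{-1}\log n$.
\end{lemma}

\begin{proof}
The maps $X_t^u$, $0\le t\le1$, are equicontinuous. Hence there is $\eta'>0$ such that two trajectories that are $\eta$ apart at time $t$ are $\eta'$ apart at time $\lfloor t\rfloor$. Thus $s(\lfloor (J+1)T\rfloor,\eta')\ge n^J$.
\end{proof}

\section{Time-periodic vortex patches}\label{sec:patches}

\subsection{The equation and its linearization}
A \emph{configuration} is a finite family $x=(\gamma_i,\alpha_i,\eps_i)_i$. The real numbers $\alpha_i$ and $\eps_i$ are a rotation frequency and a vorticity jump, and we write $\mu=(\alpha_i,\eps_i)_i$. The map $\gamma_i\colon\R/\Z\times\R/2\pi\Z\to\CC$ is real analytic, and $\gamma_i(t,\cdot)$ is a regular counterclockwise parametrization of the boundary of a Jordan domain $D_i(t)\ni0$. We always impose
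\begin{equation}\label{eq:sym}
\gamma_i(t,\theta+\pi/2)=\ii\gamma_i(t,\theta),\qquad \gamma_i(-t,-\theta)=\overline{\gamma_i(t,\theta)}.
\end{equation}
Each curve is moved by a stream function $\psi_i$. We use two systems.

In a \emph{torus system}, scales $R_i>0$ are given, the sets $R_iD_i(t)$ are strictly nested in $B_{1/4}$, and
\begin{equation}\label{eq:torus}
\psi=\sum_i\eps_i\,G*\mathbf 1_{R_iD_i(t)},\qquad \psi_i(t,z)=R_i^{-2}\psi(t,R_iz).
\end{equation}
In the \emph{model system} with background vorticity $w_*\in\R$, the domains $D_i(t)$ with $i\ge1$ are strictly nested in some order, and
\begin{equation}\label{eq:model}
\psi_0=\frac{w_*}4|z|^2+\eps_0\cN[D_0],\qquad
\psi_i=\frac{w_*+\eps_0}4|z|^2+\sum_{i'\ge1}\eps_{i'}\cN[D_{i'}]\quad(i\ge1).
\end{equation}
The model describes a group of curves that is infinitely small compared with the curve $\gamma_0$ around it.

In both systems we set $L_i=\partial_t+\alpha_i\partial_\theta$, and we call $x$ a \emph{solution} if
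\begin{equation}\label{eq:F}
F_i(x)\coloneqq L_i\gamma_i-\nabla^\perp\psi_i(t,\gamma_i)=0\qquad\text{for all }i.
\end{equation}
For a solution of a torus system, the interfaces are transported by the mean-free field $u=\nabla^\perp\psi$. Hence $u$ is a $1$-periodic weak solution of \eqref{eq:euler}.

In this section a prime on a function denotes $\partial_\theta$, and we often omit the index $i$. Put $\nu=-\ii\gamma'/|\gamma'|^2$, so that $\nu\wedge\gamma'=1$ and $\nu\cdot\gamma'=0$. We write a variation of $x$ as
\[
\dot x=(\rho\nu+\xi\gamma',\dot\alpha,\dot\eps),
\]
and call $v=(\rho,\dot\eps)$ its \emph{normal part}. By \eqref{eq:sym}, all scalar functions on the curves are $\pi/2$-periodic in $\theta$. Under $(t,\theta)\mapsto(-t,-\theta)$, the functions $\rho$ and $F\cdot\gamma'$ are even, while $\xi$ and $F\wedge\gamma'$ are odd. These symmetries are understood throughout.

The variation of $\eps_i\mathbf 1_{D_i}$ is $\dot\eps_i\mathbf 1_{D_i}+\eps_i(\gamma_i)_\#(\rho_i\,d\theta)$. Hence the variation $\phi_i$ of $\psi_i$ depends only on $v$. Define
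\[
(\cL_xv)_i=L_i\rho_i+\partial_\theta\big(\phi_i(t,\gamma_i)\big),\qquad
b[v]=DF(x)[(\rho\nu,0,\dot\eps)]\cdot\frac{\gamma'}{|\gamma'|^2}.
\]

\begin{lemma}\label{lem:lin}
For every configuration $x$, with $F=F(x)$,
\begin{equation}\label{eq:lin}
DF(x)[\dot x]=\big(\cL_xv-\rho\,\nu\wedge F'\big)\nu+\big(L\xi+\dot\alpha+b[v]\big)\gamma'+\xi F'.
\end{equation}
\end{lemma}

\begin{proof}
The variation $\xi\gamma'$ is an infinitesimal change of parameter. It does not move the domains and contributes $(L\xi)\gamma'+\xi F'$. The variation $\dot\alpha$ contributes $\dot\alpha\gamma'$. It remains to compute the normal component for $\dot\gamma=\rho\nu$. We have
\[
F\wedge\gamma'=\partial_t\gamma\wedge\gamma'+\partial_\theta\big(\psi(t,\gamma)\big).
\]
The stream function is $C^1$ and $\phi$ is continuous across the curve, so the variation of $\psi(t,\gamma)$ is
\[
\phi(t,\gamma)+\nabla\psi\cdot\dot\gamma=\phi(t,\gamma)+\dot\gamma\wedge(L\gamma-F).
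\]
Since $\rho=\dot\gamma\wedge\gamma'$, it follows that the variation of $F\wedge\gamma'$ is $\cL_xv-\partial_\theta(\dot\gamma\wedge F)$. This variation also equals $DF[\dot x]\wedge\gamma'+F\wedge\dot\gamma'$. Therefore $DF[\dot x]\wedge\gamma'=\cL_xv-\dot\gamma\wedge F'$.
\end{proof}

We denote by $\dot\alpha_i[v]$ the mean of $-b_i[v]$ over $(t,\theta)$. The \emph{lift} of $v$ is the variation with normal part $v$, with $\dot\alpha=\dot\alpha[v]$ and with $L\xi=-b[v]-\dot\alpha[v]$.

Convolution with $\frac1{2\pi}\log|1-e^{\ii\theta}|$ multiplies $e^{\ii j\theta}$ by $-1/(2|j|)$ for $j\neq0$. Moreover,
\[
Q_i(t,\theta,\theta')=\frac{\gamma_i(t,\theta)-\gamma_i(t,\theta')}{e^{\ii\theta}-e^{\ii\theta'}}
\]
is analytic and does not vanish. Consequently
\begin{equation}\label{eq:DK}
\cL_x=\cD+\cK,\qquad
(\cK v)_i=\sum_{i'}\Big(\partial_\theta\int_0^{2\pi}\mathsf k_{ii'}(t,\theta,\theta')\rho_{i'}(t,\theta')\,d\theta'+\dot\eps_{i'}\,\mathsf p_{ii'}(t,\theta)\Big),
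\end{equation}
where $\mathsf k_{ii'}$ and $\mathsf p_{ii'}$ are analytic. For instance, $\mathsf k_{ii}=\frac{\eps_i}{2\pi}\log|Q_i|$ in the model system. The operators $L_i$ and $\cD_i$ multiply $e^{\ii(2\pi lt+j\theta)}$ by $\ii\Omega_i(l,j)$ and $\ii\Omega_i^*(l,j)$ respectively, where the \emph{divisors} are
\[
\Omega_i(l,j)=2\pi l+\alpha_ij,\qquad \Omega_i^*(l,j)=2\pi l+\alpha_ij-\tfrac12\eps_i\sgn j .
\]
Without changing $\cK$, we may average a kernel over the shifts $\theta'\mapsto\theta'+\pi/2$ and subtract from it a function independent of $\theta$.

\subsection{Norms and regular solutions}
For $s\ge0$, let $\cA_s$ be the Banach algebra of functions with finite norm $\|f\|_s=\sum|\hat f(l,j)|e^{s(|l|+|j|)}$. We use the same notation for functions of $(t,\theta,\theta')$. The \emph{strip of width $s$} is $\{2\pi|\Im t|,|\Im\theta|,|\Im\theta'|<s\}$. Summing over all components, we put
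\[
\|x\|_s=\|\gamma\|_s+\|\partial_t\gamma\|_s+\|\gamma'\|_s+|\mu|,\qquad
|v|_{s,\tau}=\sum_{l,j}\frac{|\hat\rho(l,j)|\,e^{s(|l|+|j|)}}{\max(1,|j|)^{\tau}}+|\dot\eps| ,
\]
and $\|\cK\|_\sigma=\|\partial_\theta\mathsf k\|_\sigma+\|\mathsf p\|_\sigma$. The kernels decay exponentially in the frequency dual to $\theta'$, so
\begin{equation}\label{eq:smoothing}
\|\cK v\|_s\le C(\tau)\,\sigma^{-\tau}\|\cK\|_\sigma|v|_{s,\tau}\qquad(0\le s\le\sigma\le1).
\end{equation}

\begin{definition}
Let $M\ge2$ and $1/M\le\sigma\le1$. A configuration $x_0$ with at most $M$ curves and $\|x_0\|_\sigma\le M$ is \emph{$(\sigma,M)$-tame} if the following holds for each $s\in[0,\sigma]$. The real analytic elements of the ball $\|x-x_0\|_s<1/M$ are configurations, and $F$, $|\gamma'|^{-2}$, $\mathsf k$, $\mathsf p$ extend to holomorphic maps from the complexified ball to $\cA_s$, bounded by $M$.
\end{definition}

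\begin{lemma}\label{lem:tame}
Every configuration is tame for some $\sigma$ and $M$. In the model system with at most four curves, suppose that the $\gamma_i$ extend holomorphically to the strip of width $2\sigma$. Suppose also that $|\mu|$, $|w_*|$, $1/\sigma$ and, on this strip,
\[
|\gamma_i|,\qquad |Q_i|^{-1},\qquad |\gamma_i(t,\theta)-\gamma_{i'}(t,\theta')|^{-1}\quad(i>i'\ge1)
\]
are at most $M_0$, where $M_0\ge2$. Then the configuration is $(\sigma,M_0^C)$-tame for an absolute constant $C$.
\end{lemma}

\begin{proof}
By Stokes' theorem,
\[
\overline{\nabla^\perp\cN[D](z)}=\frac1{4\pi}\oint_{\partial D}\frac{\bar\zeta-\bar z}{\zeta-z}\,d\zeta .
\]
For $z=\gamma(t,\theta)\in\partial D$, the integrand is $-e^{-\ii(\theta+\theta')}\,\bar Q\,Q^{-1}\gamma'(t,\theta')\,d\theta'$. We complexify $\gamma$ and $\bar\gamma$ independently. Summing a geometric progression shows that $\|Q\|_s\le C\|\gamma'\|_s$. A function bounded by $M_0$ on the strip of width $3\sigma/2$ has $\cA_\sigma$-norm at most $C\sigma^{-3}M_0$. With Cauchy's estimates, this bounds all the reciprocals and logarithms in $F$, $|\gamma'|^{-2}$, $\mathsf k$ and $\mathsf p$ at $x_0$ by $M_0^C$. Their power series about $x_0$ converge in the algebra $\cA_s$ on a ball of radius $M_0^{-C}$. On the torus, the analytic part of $G$ is expanded in the same way.
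\end{proof}

We write $\mu\in\DC(\kappa,\tau,J)$ if, for all $i$, all $l\in\Z$ and all $j\in4\Z\setminus\{0\}$,
\[
|\Omega_i(l,j)|\ge\kappa|j|^{-\tau},\qquad\text{and}\qquad |\Omega_i^*(l,j)|\ge\kappa|j|^{-\tau}\ \text{ whenever }|j|>J.
\]
An operator $\cL$ of the form \eqref{eq:DK} is \emph{$(\sigma,\tau,B)$-solvable} if, for every $s\in[0,\sigma]$ and every odd $g\in\cA_s$, there is $v$ with $\cL v=g$ and $|v|_{s,\tau}\le B\|g\|_s$. Since $\cA_s$ is a weighted $\ell^1$ space, $v$ can then be chosen linearly in $g$.

\begin{definition}\label{def:regular}
A solution $x$ is \emph{regular} if, for some $\sigma,\tau,M>0$, we have $\mu\in\DC(1/M,\tau,M)$, the operator $\cL_x$ is $(\sigma,\tau,M)$-solvable, and $\ker\cL_x$ contains an analytic $v^\sharp$ with $\dot\alpha_i[v^\sharp]\ne0$ for all $i$.
\end{definition}

The vector $v^\sharp$ will be used to move the frequencies away from resonances.

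\begin{lemma}\label{lem:pert}
Let $\cL^0=\cD^0+\cK^0$ and $\cL=\cD+\cK$ have the form \eqref{eq:DK}, with parameters $\mu^0$ and $\mu$. Let $M\ge2$, $B\ge1$ and $1/M\le\sigma\le1$. Assume that $\cL^0$ is $(\sigma,\tau,B)$-solvable, that $\|\cK^0\|_\sigma\le M$, that $\mu\in\DC(1/M,\tau,M)$, and that
\[
|\mu-\mu^0|+\|\cK-\cK^0\|_\sigma\le\delta .
\]
If $M^{C}B\delta\le1$ for a suitable $C=C(\tau)$, then $\cL$ is $(\sigma,2\tau+1,4B)$-solvable.
\end{lemma}

\begin{proof}
Solve $\cL^0v^0=g$. Define $v$ by multiplying the coefficients of $\rho^0$ with $|j|>M$ by $\Omega^*(\mu^0)/\Omega^*(\mu)$, and leaving the rest of $v^0$ unchanged. This ratio differs from $1$ by at most $M\delta|j|^{\tau+1}$, so $|v-v^0|_{s,2\tau+1}\le M\delta B\|g\|_s$. The function $\cD\rho-\cD^0\rho^0$ contains only modes with $|j|\le M$, and its norm is at most $M^{\tau+1}\delta B\|g\|_s$. By \eqref{eq:smoothing}, $\|\cL v-g\|_s\le\frac12\|g\|_s$. We repeat the argument with the remainder and sum the geometric series.
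\end{proof}

\subsection{Persistence}
In the next statement the right inverse is allowed to be large. This is needed near a bifurcation point.

\begin{proposition}\label{prop:newton}
For every $\tau\ge100$ there is $C=C(\tau)$ with the following property. Let $x_0$ be $(\sigma,M)$-tame, let $0<E\le M^{-C}$, and assume that
\begin{enumerate}
\item $\mu_0\in\DC(1/M,\tau,M)$;
\item $\cL_{x_0}$ is $(\sigma,\tau,ME^{-1/2})$-solvable;
\item there is $v^\sharp\in\ker\cL_{x_0}$ with $|v^\sharp|_{\sigma,\tau}\le M$ and $|\dot\alpha_i[v^\sharp]|\ge1/M$ for all $i$;
\item $\|F(x_0)\|_\sigma\le ME$, and $\cL_{x_0}v=-F(x_0)\wedge\gamma'$ has a solution with $|v|_{\sigma,\tau}\le ME$.
\end{enumerate}
Then there is a regular solution $x$ with $\|x-x_0\|_{\sigma/2}\le2E^{9/10}$.
\end{proposition}

\begin{proof}
Put
\[
\varrho_0=E^{9/10},\quad\varrho_{n+1}=\varrho_n^{5/4},\qquad\kappa_0=1/M,\quad\kappa_{n+1}=\kappa_n\varrho_n^{1/20},\qquad s_n=\tfrac\sigma2(1+2^{-n}).
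\]
We write $C'$ for constants depending only on $\tau$, and $\Theta_n$ for factors of the form $M^{C'}2^{C'n}$. These bound the losses in Cauchy's estimates between the widths $s_n$ and $s_{n+1}$. If $C$ is large, each such factor below is absorbed by any fixed positive power of $\varrho_n$. Moreover,
\begin{equation}\label{eq:kappa}
\kappa_n\ge\kappa_{n+1}\ge M^{-1}\varrho_n^{1/4}\ge4\varrho_n^{1/2}.
\end{equation}
We construct configurations $x_n$ such that
\begin{equation}\label{eq:induction}
\|x_{n+1}-x_n\|_{s_{n+1}}\le\varrho_n,\qquad\|F(x_{n+1})\|_{s_{n+1}}\le\varrho_n^{19/10},\qquad\mu_{n+1}\in\DC(\kappa_{n+1},\tau,M).
\end{equation}
Suppose that $x_0,\dots,x_n$ are known, and let $s'=(s_n+s_{n+1})/2$.

\begin{claim}\label{cl:uniform}
We have $\mu_n\in\DC(1/(2M),2\tau+1,M)$, and $\cL_{x_n}$ is $(s',4\tau+3,4ME^{-1/2})$-solvable. Its kernel contains a vector $v_n^\sharp$ with $|v_n^\sharp|_{s',4\tau+3}\le2M$ and $|\dot\alpha_i[v_n^\sharp]|\ge1/(2M)$ for all $i$.
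\end{claim}

\begin{proof}[Proof of Claim]
Fix a divisor $\Omega$ that occurs in the definition of $\DC$, with frequency $j$. Let $q\ge0$ be the least integer with $4\varrho_q|j|^{\tau+1}\le\kappa_q$. If $n\le q$, then $|\Omega(\mu_n)|\ge\kappa_q|j|^{-\tau}$. If $n>q$, then $|\mu_n-\mu_q|\le2\varrho_q$, and so $|\Omega(\mu_n)|\ge\frac12\kappa_q|j|^{-\tau}$. For $q\ge1$, minimality and \eqref{eq:kappa} give $|j|^{\tau+1}>\varrho_{q-1}^{-1/2}$, whence $\kappa_q\ge|j|^{-\tau-1}$. This proves the first assertion.

By tameness, the parameters and kernels of $\cL_{x_n}$ and $\cL_{x_0}$ differ, at width $s'$, by at most $\sum_{q<n}\Theta_q\varrho_q\le M^{C'}\varrho_0$. Since $\varrho_0E^{-1/2}=E^{2/5}$, Lemma~\ref{lem:pert} gives the second assertion. Finally, $\|\cL_{x_n}v^\sharp\|_{s'}\le M^{C'}\varrho_0$. Hence $v^\sharp$ becomes an element of $\ker\cL_{x_n}$ after a correction of size $M^{C'}E^{2/5}$, and $\dot\alpha$ changes by at most $M^{C'}E^{2/5}$.
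\end{proof}

With $F=F(x_n)$, and with $\gamma$, $L$ and $b$ taken at $x_n$, we solve
\[
\cL_{x_n}v=-F\wedge\gamma',\qquad L\xi+\dot\alpha=-b[v]-F\cdot\gamma'/|\gamma'|^2,
\]
using (iv) if $n=0$. In the second equation $\dot\alpha$ is the mean of the right side. Let $\dot x$ be the resulting variation. Then $\|\dot x\|_{s_{n+1}}$ is at most $\Theta_0\varrho_0^{10/9}$ if $n=0$, and at most $\Theta_n\varrho_{n-1}^{19/10-5/9}$ if $n\ge1$. In both cases it is at most $\varrho_n/2$. Let $\dot x^\sharp$ be the lift of $v_n^\sharp$, and set
\[
x_{n+1}=x_n+\dot x+\beta\dot x^\sharp,\qquad 0\le\beta\le\varrho_n^{1.01}.
\]
Since $\|\dot x^\sharp\|_{s_{n+1}}\le\Theta_n$, the first condition in \eqref{eq:induction} holds. The bound $\|F\|_{s_n}\le\varrho_n$, formula \eqref{eq:lin} and Taylor's formula give $\|F(x_{n+1})\|_{s_{n+1}}\le\Theta_n\varrho_n^2$, which implies the second.

We choose $\beta$ to obtain the third. Define $J_n$ by $4\varrho_nJ_n^{\tau+1}=\kappa_n$, so that
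\[
\varrho_n^{-1/(2\tau+2)}\le J_n\le\varrho_n^{-1/101}.
\]
The conditions with $|j|\le J_n$ hold for every $\beta$, because $|\mu_{n+1}-\mu_n|\le\varrho_n$. For $|j|>J_n$, each divisor is an affine function of $\beta$ whose slope has modulus at least $|j|/(4M)$. For a given $j$, at most $C'|j|$ values of $l$ can make it smaller than one. The excluded values of $\beta$ therefore have measure at most
\[
M^{C'}\kappa_{n+1}J_n^{1-\tau}=4M^{C'}\varrho_n^{21/20}J_n^2\le 4M^{C'}\varrho_n^{1.03}<\varrho_n^{1.01}.
\]
This completes the induction. The $x_n$ converge at width $\sigma/2$ to a solution $x$. The proof of Claim~\ref{cl:uniform} applies to $x$ at width $\sigma/4$ and shows that $x$ is regular.
\end{proof}

\section{Steady patches with large strain}\label{sec:steady}

\begin{definition}\label{def:sep}
A symmetric function $\psi$ has a \emph{separatrix of rate $\lambda$} if it is constant on a symmetric closed Lipschitz polar graph $\Sigma\subset B_2$ and the following hold. The function $\psi$ is analytic near $\Sigma$. The set $\cP$ of the four points of $\Sigma$ on the coordinate axes consists of saddles of $\nabla^\perp\psi$ with eigenvalues $\pm\lambda$. On $\Sigma$ and on a one-sided outer neighborhood of it, $\partial_r\psi\ge c\dist(\cdot,\cP)$ for some $c>0$.
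\end{definition}

\begin{proposition}\label{prop:steady}
For every $\Lambda>0$ there are $w\in(\frac52,\frac72)$, $\eps\in(0,\frac12)$ and symmetric analytic Jordan domains $V\Subset W$ such that
\[
\psi=\tfrac w4|z|^2+\eps\cN[W]-4\cN[V]
\]
has the following properties.
\begin{enumerate}
\item On each of $\partial V$ and $\partial W$, the function $\psi$ is constant and $\nabla\psi\ne0$.
\item $\psi$ has a separatrix of rate at least $\Lambda$ in $W\setminus\overline V$.
\item Parametrize both curves so that $\alpha_i\gamma_i'=\nabla^\perp\psi(\gamma_i)$ and $\gamma_i(0)>0$, $i\in\{V,W\}$. For small $\sigma$ and all odd $\pi/2$-periodic $g_i\in\cA_\sigma$ independent of $t$, the system
\[
\partial_\theta\big(\alpha_i\rho_i+\phi(\gamma_i)\big)=g_i,\qquad
\phi=\tfrac{\dot w}4|z|^2+\cN\big[\eps(\gamma_W)_\#(\rho_Wd\theta)-4(\gamma_V)_\#(\rho_Vd\theta)\big]
\]
has a solution $(\rho_V,\rho_W,\dot w)$ with $\rho_i$ even and $\rho_i'\in\cA_\sigma$.
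\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1--3, $(r,\theta)$ are polar coordinates.

\smallskip
\textbf{Step 1: a patch with cat's eyes.}
Let $V_f=\{r<f(\theta)\}$, where $f$ is even and $\pi/2$-periodic, has mean one, and $f'\in\cA_0$. Let $H$ belong to the Banach space of bounded symmetric functions on $B_{1.1}$ with constant Laplacian. As in Lemma~\ref{lem:tame}, the map
\[
\Phi(f,w,H)=\partial_\theta\Big[\big(\tfrac w4|z|^2-4\cN[V_f]+H\big)\big(f(\theta)e^{\ii\theta}\big)\Big]\in\cA_0
\]
is analytic near $(1,3,0)$. We have $\Phi(1,w,0)=0$ and
\[
D_f\Phi(1,w,0)\cos j\theta=-\big(\tfrac12(w-4)j+2\big)\sin j\theta\qquad(j>0).
\]
At $w=3$ the multiplier vanishes only for $j=4$, and it does so transversally. The Crandall--Rabinowitz theorem \cite{CR71} gives the branch of \cite{Bur82},
\[
f=1+b\cos4\theta+O(b^2),\qquad w=3+O(b),\qquad H=0.
\]
The Lyapunov--Schmidt reduced equation has the form $b\,\Phi_1(b,w)=0$ with $\partial_w\Phi_1\ne0$. Hence $D_{(f,w)}\Phi$ maps onto the odd functions at each point of the branch with small $b\ne0$.

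On the annulus $\mathbb A=\{1.1\le r\le1.2\}$, the stream function of this patch is
\[
\psi^0=\tfrac w4r^2-2\log r+\tfrac b2r^{-4}\cos4\theta+O(b^2)\qquad\text{in }C^3 .
\]
Fix a small $b>0$. Then $\partial_r^2\psi^0>0$ on $\mathbb A$. The minimum of $\psi^0$ in $r$ is attained near $r=\sqrt{4/3}$, and as a function of $\theta$ this minimum has its maxima exactly at $\theta\in\frac\pi2\Z$, all nondegenerate. Thus $\psi^0$ has a saddle $P_0>0$ with Hessian $\diag(a_1,-a_2)$, where $a_1,a_2>0$. The outer part of the level set through $P_0$ is a Lipschitz graph $r=P_0+g_0(\theta)$ within $1/100$ of $r=\sqrt{4/3}$. It satisfies $g_0'(0+)>0$, and $\partial_r\psi^0>0$ on it away from the axes.

By the implicit function theorem, the solution extends to solutions $(f[H],w[H])$ for small $H$, analytic in $H$, at which $D_{(f,w)}\Phi$ is still onto. The function
\[
\Psi[H]=\tfrac14w[H]\,|z|^2-4\cN[V_{f[H]}]\in C^3(\mathbb A)
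\]
is analytic in $H$, and $\Psi[0]=\psi^0$.

\smallskip
\textbf{Step 2: an interface that almost has corners.}
We choose constants in the following order: $c_1$ small and $C_1$ large, depending only on $\psi^0$; then $\theta_0$ small; then $\eps$ small. The number $\delta\in(0,\eps)$ is arbitrary, and the constants $c,C$ do not depend on $\eps$ or $\delta$. Let $\mathcal C$ be the set of pairs $(P,g)$, with $P$ real and $g$ even and $\pi/2$-periodic, such that
\[
|P-P_0|\le\eps^{2/3},\quad g(0)=0,\quad\|g-g_0\|_{C^0}\le\tfrac1{100},\quad\operatorname{Lip}g\le C_1,\quad g'\ge c_1\text{ a.e. on }[\delta,\theta_0].
\]
This is a compact convex subset of $\R\times C^0$ containing $(P_0,g_0)$. For $(P,g)\in\mathcal C$ define
\[
W=\{r<P+\delta+g(\theta)\},\quad H=\eps\cN[W],\quad\psi=\Psi[H]+H,\quad\beta=\partial_r\psi(P),\quad\tilde\psi=\psi-\beta r .
\]
Then $\beta=a_1(P-P_0)+O(\eps)$ and $\nabla\tilde\psi(P)=0$.

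\begin{claim}\label{cl:strain}
For small $y=y_1+\ii y_2$,
\begin{equation}\label{eq:strain}
\nabla\tilde\psi(P+y)=\big((a_1+S(|y|))\,y_1,\,-(a_2+S(|y|))\,y_2\big)+O\big((\eps^{2/3}+|y|)|y|\big),
\end{equation}
where the implied constant depends only on $\psi^0$. The function $S$ is constant near $0$, and
\[
S\ge-C\eps,\qquad S(0)\ge c\,\eps\log(1/\delta)-C\eps .
\]
\end{claim}

\begin{proof}[Proof of Claim]
The function $\Psi[H]-\beta r$ is bounded in $C^3(\mathbb A)$, and its Hessian at $P$ is $\diag(a_1,-a_2)+O(\eps^{2/3})$. In $\nabla\cN[W](P+y)-\nabla\cN[W](P)$, the disc of radius $2|y|$ about $P$ contributes $O(|y|)$. Outside this disc we expand the kernel to first order in $y$, with a total error $O(|y|)$. The off-diagonal term vanishes by reflection symmetry. Since $\cos2\vartheta$ has mean zero, we obtain \eqref{eq:strain} with
\[
S(s)=\frac\eps{2\pi}\int_s^\infty I(s')\,\frac{ds'}{s'},\qquad I(s)=\int_{\{\vartheta\,:\,P+se^{\ii\vartheta}\notin W\}}\cos2\vartheta\,d\vartheta .
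\]
The function $I$ is bounded, and it vanishes for $s\le c\delta$ and for $s\ge3$.

For $C\delta\le\theta\le\theta_0$ we have $c_1\theta/2\le\delta+g(\theta)\le2C_1\theta$, and $g$ is increasing. Along this part of $\partial W$, the distance to $P$ is therefore increasing, and $\arg(z-P)\in[c,\pi/2-c]$. It follows that for $C\delta\le s\le c$, the domain of integration in $I(s)$ is a single arc $|\vartheta|\le\vartheta_0$ with $\vartheta_0\in[c,\pi/2-c]$. For these $s$ we get $I(s)=\sin2\vartheta_0\ge c$, and both bounds follow.
\end{proof}

Put $Y=r-P$. In polar coordinates, \eqref{eq:strain} reads
\[
\partial_r\tilde\psi=(a_1+S)\big(Y+o(|y|)\big),\qquad\partial_\theta\tilde\psi=-P^2(a_2+S)\big(\theta+o(|y|)\big),
\]
where $o(|y|)/|y|$ is uniformly small when $\eps$ and $|y|$ are small. However large $S$ is, the ratio $\varkappa=P^2(a_2+S)/(a_1+S)$ stays in an interval $[\varkappa_0,1/\varkappa_0]$ determined by $\psi^0$. In the cone $Y\ge(\varkappa_0/2)^{1/2}\theta\ge0$ near $P$, we have $\partial_r\tilde\psi\ge c|y|$, and the level curves satisfy
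\[
\frac{dY}{d\theta}=\varkappa\,\frac{\theta+o(|y|)}{Y+o(|y|)} .
\]
On the slanted side of the cone this slope exceeds the slope of the side. Hence the level curve through $P+\delta'$, for $0<\delta'\le\delta$, remains in the cone for $0\le\theta\le\theta_0$. Its slope is bounded by a constant $C_0$ that depends only on $\varkappa_0$. For $\theta\ge\delta$ we then have $Y\le(C_0+1)\theta$, so the slope is at least $c_1$.

As $\eps\to0$, we have $\tilde\psi\to\psi^0$ in $C^1(\mathbb A)$, and the level of the curve tends to $\psi^0(P_0)$. At $\theta=\theta_0$ the curve lies in the region where $\partial_r\psi^0>0$. It therefore continues to $\theta=\pi/4$ as a graph that is $C^1$-close to $P_0+g_0$, and it closes up by symmetry. Along the whole curve,
\begin{equation}\label{eq:gradlow}
\partial_r\tilde\psi\ge c\dist(\cdot,\cP),\qquad\cP=\{\pm P,\pm\ii P\}.
\end{equation}
Write the curve with $\delta'=\delta$ as $r=P+\delta+\tilde g(\theta)$. We have shown that $(P,g)\mapsto(P-\beta/a_1,\tilde g)$ maps $\mathcal C$ into itself. This map is continuous, by \eqref{eq:gradlow} and the continuity of $(P,g)\mapsto\tilde\psi\in C^1$. By Schauder's theorem it has a fixed point. At the fixed point $\beta=0$, and $\psi$ is constant on $\partial W$ and on the boundary of $V=V_{f[H]}$.

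\smallskip
\textbf{Step 3: analyticity and the separatrix.}
Both boundaries are regular level curves of a $C^{1,1/2}$ function. By potential theory, $\psi$ is then $C^{2,1/2}$ up to them from each side. We use the following case of \cite[Theorem 3.1$'$]{KNS78}, which was applied to patches in \cite{HMW20}. Suppose that $\psi$ is $C^1$ near a curve, is $C^2$ up to the curve with constant Laplacian on each side, and is constant with nonzero gradient on the curve. Then the curve is analytic. This gives the analyticity of $V$ and $W$, and (i).

As $\delta'\to0$, the level curves of Step 2 decrease to a Lipschitz graph $\Sigma\subset W\setminus\overline V$ through $\cP$, and \eqref{eq:gradlow} holds between $\Sigma$ and $\partial W$. By \eqref{eq:strain}, the Hessian of $\psi$ at $P$ is $\diag(a_1+S(0),-a_2-S(0))+O(\eps^{2/3})$. Keeping $\eps$ fixed and taking $\delta$ small, we obtain (ii).

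\smallskip
\textbf{Step 4: the linearized problem.}
Let $\chi$ stand for the contribution of $\rho_W$ to $\phi$. We look for $\chi$ among the symmetric functions in $C^{1/2}(\overline B_2)$ that are harmonic in $B_{1.1}$. Up to a change of parameter, the left side of the equation on $\partial V$ is $D\Phi[\dot f,\dot w,\chi]$. Since $D_{(f,w)}\Phi$ is onto, this equation can be solved for every $\chi$, with
\[
\phi=\chi+D\Psi[H]\chi+\phi_0\quad\text{on }\mathbb A,
\]
where $\phi_0$ is smooth and depends only on $g_V$.

On $\partial W$ we have $d\theta=\alpha_W\,d\mathcal H^1/|\nabla\psi|$. Let $G_W$ be a primitive of $g_W$. We choose the constant of integration in the equation on $\partial W$ so that $\alpha_W\rho_W=G_W-\phi+\phi(P)$. It remains to solve
\begin{equation}\label{eq:chi}
\chi=\eps\,\cN\Big[\frac{G_W-\phi+\phi(P)}{|\nabla\psi|}\,\mathcal H^1|_{\partial W}\Big].
\end{equation}
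By \eqref{eq:gradlow}, the part of the density that is linear in $\chi$ is at most $C\|\chi\|_{C^{1/2}}\dist(\cdot,\cP)^{-1/2}$. Since $\partial W$ is a uniformly Lipschitz graph, the corresponding measure has total variation at most $C\|\chi\|_{C^{1/2}}s^{1/2}$ in any disc of radius $s$. Summing over dyadic annuli, we see that its potential has $C^{1/2}$ norm at most $C\|\chi\|_{C^{1/2}}$. Thus the right side of \eqref{eq:chi} is a contraction for small $\eps$, uniformly in $\delta$.

We obtain a solution with continuous $\rho$. It satisfies $\cD\rho=g-\cK v\in\cA_\sigma$. Since $|\Omega_i^*(0,j)|\asymp|j|$ for large $|j|$, we get $\rho'\in\cA_\sigma$, which proves (iii).
\end{proof}

\begin{lemma}\label{lem:steadymodel}
For all $w_*\in\R$ and $\Lambda>0$, the model system has a time-independent solution $x^0$ with three curves such that
\begin{enumerate}
\item $\|\Delta\psi_1\|_{L^\infty}<1$, and $\psi_1$ has a separatrix of rate at least $\Lambda$ lying between $\gamma_1$ and $\gamma_2$;
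\item $\mu^0\in\DC(\kappa,3,J)$ and $\cL_{x^0}$ is $(\sigma,3,B)$-solvable, for some $\kappa,J,\sigma,B>0$;
\item $\ker DF(x^0)$ contains a time-independent variation with $\dot\alpha_i=\alpha_i\ne0$ for $i=0,1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:steady} with $10\Lambda$. For $\beta\in(\frac1{10},\frac15)$, take
\[
(\gamma_i,\alpha_i,\eps_i)_{i=0,1,2}=\big(e^{\ii\theta},\tfrac12\beta w,\beta w-w_*\big),\quad(\gamma_W,\beta\alpha_W,\beta\eps),\quad(\gamma_V,\beta\alpha_V,-4\beta).
\]
This is a solution with $\psi_1=\beta\psi$, so (i) holds. Applying $\beta\partial_\beta$ gives (iii).

The divisors are affine functions of $\beta$. By the Borel--Cantelli lemma, for almost every $\beta$ there is $\kappa>0$ such that all divisors with $j\in4\Z\setminus\{0\}$ have modulus at least $\kappa|j|^{-3}$. The only possible exceptions are finitely many $\Omega_i^*(0,j)$, $i=1,2$, which vanish for all $\beta$. We let $\cD^{-1}$ be zero on these modes.

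The operator $\cL$ acts on each time frequency $l$ separately, and its component on the circle $\gamma_0$ is $\cD_0\rho_0$. For $l=0$ it maps onto the odd functions of $\cA_\sigma$, by Proposition~\ref{prop:steady}(iii) with $\dot\eps_0=\beta\dot w$. For $l\ne0$ it acts on the curves $1,2$ as $2\pi\ii l+\beta\cL'$, where $\cL'$ does not depend on $\beta$ and has compact resolvent. Outside a countable set of $\beta$, all these operators are invertible.

It remains to obtain bounds uniform in $l$ and $s$. On frequency $l$, the norm of $\cK\cD^{-1}$ in $\cA_s$ tends to zero as $|l|\to\infty$, uniformly for $s\le\sigma$. Indeed, the divisors have modulus at least $|l|$ when $|j|\le c|l|$, and $\cK$ is exponentially small on the other modes. A Neumann series therefore deals with large $|l|$. For each of the remaining frequencies, $\|g-\cL\cD^{-1}g\|_\sigma\le C\|g\|_0$. We solve for this remainder in $\cA_\sigma$, using the open mapping theorem.
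\end{proof}

\section{A horseshoe created by a short wave}\label{sec:horseshoe}

In this section $\psi$ is a fixed function with a separatrix $\Sigma$ of rate $\lambda$, normalized so that $\psi=0$ on $\Sigma$. Constants may depend on $\psi$. Let $U=\nabla^\perp\psi$, and let $\cO$ be a small symmetric neighborhood of $\Sigma$ such that $\psi$ is analytic near $\overline\cO$ and $|U|\asymp\dist(\cdot,\cP)$ in $\cO$. For small $d>0$, let $\Gamma(s)$ be the periodic trajectory of $U$ outside $\Sigma$ with $\psi(\Gamma)=d$ and $\Gamma(0)>0$. Let $T=T(d)$ be its period.

\begin{lemma}\label{lem:orbit}
As $d\to0$,
\begin{equation}\label{eq:period}
T(d)=\frac4\lambda\log\frac1d+O(1),\qquad T'(d)=-\frac{4+o(1)}{\lambda d}.
\end{equation}
There is $c_0>0$, independent of $d$, such that $\Gamma$ extends holomorphically to the cylinder $\{|\Im\zeta|<c_0\}/T\Z$. For real $s$, small $|\zeta|$, and $\zeta_1,\zeta_2$ in the cylinder,
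\begin{equation}\label{eq:chord}
\Gamma'(s+\zeta)=\Gamma'(s)\big(1+O(|\zeta|)\big),\qquad|\Gamma(\zeta_1)-\Gamma(\zeta_2)|\ge c\sqrt d\,\min\big(1,\dist(\zeta_1,\zeta_2)\big).
\end{equation}
\end{lemma}

\begin{proof}
In Morse coordinates near a saddle, $\psi=\xi_1\xi_2$ and the flow is $\dot\xi_1=\ell\xi_1$, $\dot\xi_2=-\ell\xi_2$, where $\ell$ is smooth and $\ell(0)=\lambda$. The passage takes time $\int_{d/c}^c\ell(\xi,d/\xi)^{-1}\,d\xi/\xi$. This integral and its derivative in $d$ give \eqref{eq:period}.

The complexified trajectory solves $Z''=DU(Z)Z'$ for complex times of a fixed small size. Gronwall's inequality gives the first estimate in \eqref{eq:chord}. By Definition~\ref{def:sep}, $\Gamma$ is a polar graph with uniformly bounded Lipschitz constant, so its chords and arcs are comparable. For real $s_1,s_2$ it follows that
\[
|\Gamma(s_1)-\Gamma(s_2)|\ge c\min\big(1,\dist(s_1,s_2)\big)\max\big(|\Gamma'(s_1)|,|\Gamma'(s_2)|\big).
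\]
Moreover $|\Gamma'|\ge c\sqrt d$. If $\dist(\zeta_1,\zeta_2)\le\sqrt{c_0}$, the second estimate in \eqref{eq:chord} follows from the first. Otherwise it follows from the last display, because $|\Gamma(\zeta)-\Gamma(\Re\zeta)|\le Cc_0|\Gamma'(\Re\zeta)|$ and $c_0$ is small.
\end{proof}

Let $n$ be an integer with $d^{-2/5}\le n\le d^{-1/2}$ and $nT\in4\Z$. Put $k=2\pi n$ and
\begin{equation}\label{eq:wave}
\varphi(t,z)=\frac1{2\pi}\int_0^T\log|z-\Gamma(s)|\,\cos k(s-t)\,ds,\qquad\cU=\{z\in\cO:|\psi(z)|\le d^2\}.
\end{equation}
The function $\varphi$ is the potential of a wave that is carried along $\Gamma$ by the flow. It is invariant under $z\mapsto\ii z$.

\begin{proposition}\label{prop:horseshoe}
Let $p\ge10$, and let $d$ be small depending on $\psi$ and $p$. Let $d^p\le A\le d^{10}$, and let $\tilde\psi$ be a symmetric function with $\|\tilde\psi-\psi\|_{C^5(\cO)}\le d^{10}$. If an admissible field $u$ satisfies
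\begin{equation}\label{eq:close}
|u-\nabla^\perp(\tilde\psi+A\varphi)|\le Ad\qquad\text{on }\R\times\cU,
\end{equation}
then $\htop(X_1^u)\ge\lambda/(3p)$.
\end{proposition}

\begin{proof}
Let $q(s)$ be the trajectory of $U$ on $\Sigma$ with $\arg q(0)=\pi/4$. Then $|U(q(s))|\asymp e^{-\lambda|s|}$. Put $S=\frac1{3\lambda}\log\frac1d$, so that $q(\pm S)$ are at distance $\asymp d^{1/3}$ from $\cP$.

\begin{claim}\label{cl:melnikov}
On $\cU$ we have $|\nabla\varphi|\le Cd^{-1/2}$ and $|\nabla^2\varphi|\le Cd^{-3/2}$. Both $\varphi$ and $\nabla\varphi$ are negligible at the points of $\cU$ within $O(d^{1/3})$ of $\cP$. There are $I\in[1,S]$ and $\vartheta\in\R$ such that, up to a negligible error,
\begin{equation}\label{eq:melnikov}
-\int_{-S}^Sq'(s)\cdot\nabla\varphi(t+S+s,q(s))\,ds=I\sin(kt+\vartheta)\qquad\text{for all }t.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim]
By \eqref{eq:chord}, $\Gamma$ is a conformal embedding of the cylinder. Let $\chi$ be a cutoff supported in $(-c_0,c_0)$ and equal to one near $0$. Define
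\[
f\big(\Gamma(s+\ii y)\big)=-\frac{\chi(y)}{2k}\,e^{\ii ks-k|y|},
\]
and let $f=0$ outside the image of the cylinder. By conformal invariance, $\Delta f$ is the sum of the measure $\Gamma_\#(e^{\ii ks}ds)$ and a compactly supported function of size $O(d^{-1}e^{-ck})$. Since $f=\cN[\Delta f]$, the difference $\varphi-\Re(e^{-\ii kt}f)$ is negligible in $C^1(\R\times B_2)$. In particular $|\nabla\varphi|\le Cd^{-1/2}$. The bound on $\nabla^2\varphi$ follows, because $\varphi$ is harmonic off $\Gamma$ and $\dist(\cU,\Gamma)\ge cd$.

If $z=\Gamma(s+\ii y)$, then \eqref{eq:chord} gives
\[
U(z)=\Gamma'(s)\big(1+O(y)\big),\qquad\psi(z)=d-y|\Gamma'(s)|^2\big(1+O(y)\big).
\]
For $z\in\cU$ it follows that
\begin{equation}\label{eq:depth}
y\asymp d/|U(z)|^2 .
\end{equation}
Within $O(d^{1/3})$ of $\cP$ we thus have $ky\ge cd^{-1/15}$, which proves the second assertion.

The point $q(0)$ is within $Cd$ of $\Gamma(T/8)$. Write $q(s)=\Gamma(s+T/8+\zeta(s))$, with $|\zeta(0)|\le Cd$. By \eqref{eq:depth}, $\Im\zeta(s)\asymp de^{2\lambda|s|}$, so this representation continues for all $|s|\le S$. Differentiating it gives $1+\zeta'=U(q)/\Gamma'=1+O(\Im\zeta)$. Hence $|\zeta(s)|\le Cde^{2\lambda|s|}$.

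Along the path in \eqref{eq:melnikov} we have $-q'\cdot\nabla\varphi=\partial_t\varphi-\frac d{ds}\varphi$, and the boundary terms are negligible. Up to a negligible error, the left side of \eqref{eq:melnikov} is therefore
\[
\Re\Big(\frac\ii2\,e^{\ii k(T/8-S-t)}\int_{-S}^Se^{\ii k\zeta(s)}\,ds\Big).
\]
Define $S_1$ by $kde^{2\lambda S_1}=1$. Then $S_1<S$, and $S_1\to\infty$ as $d\to0$. For $|s|\le S_1$ the integrand is $1+O(e^{2\lambda(|s|-S_1)})$. For $|s|\ge S_1$ its modulus is at most $\exp(-ce^{2\lambda(|s|-S_1)})$. So the integral equals $2S_1+O(1)$, and its modulus is at most $2S$.
\end{proof}

The function $\tilde\psi$ has four saddles within $O(d^{10})$ of $\cP$. We subtract from it their common critical value. Near each saddle we use Morse coordinates, uniformly bounded in $C^2$, in which $\tilde\psi=\xi_1\xi_2$. We take $\xi_1>0$ along the outgoing branch of $\Sigma$ and $\xi_2>0$ along the incoming one. The field $\nabla^\perp\tilde\psi$ becomes $(\ell\xi_1,-\ell\xi_2)$, where $\ell=\lambda+O(d^{10}+|\xi|)$. Let $\Pi_j$ be the segment
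\[
\xi_1=\xi_1\big(\ii^jq(-S)\big),\qquad|\tilde\psi|\le d^9 ,
\]
near the saddle that $\ii^jq$ leaves. It lies within $d^8$ of $\ii^jq(-S)$.

Suppose that a trajectory $X$ of $u$ is on $\Pi_j$ at time $t_j$. On $\cU$ we have $|u-U|\le d^9$. Near each saddle, $U$ has Lipschitz constant at most $2\lambda$ in a suitable norm, and $q$ spends a bounded time away from the saddles. Since $e^{4\lambda S}=d^{-4/3}$, Gronwall's inequality gives
\begin{equation}\label{eq:shadow}
|X(t_j+S+s)-\ii^jq(s)|\le d^6\qquad(|s|\le S).
\end{equation}
Put $h_j=\tilde\psi(X(t_j+2S))$ and $\mathcal J=[\eta AI,AI/2]$, where $\eta>0$ is a small constant chosen below.

\begin{claim}\label{cl:return}
If $h_j\in\mathcal J$, then $X$ reaches $\Pi_{j+1}$ at a time $t_{j+1}$ that depends continuously on the trajectory, and
\begin{equation}\label{eq:return}
t_{j+1}=t_j+\frac1\lambda\log\frac1{h_j}+O(1),\qquad h_{j+1}=h_j+AI\big(\sin(kt_{j+1}+\vartheta)+o(1)\big).
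\end{equation}
Once $d$ is small, the constant in $O(1)$ does not depend on $\eta$.
\end{claim}

\begin{proof}[Proof of Claim]
At time $t_j+2S$ the trajectory is near the next saddle, with $\xi_2\asymp d^{1/3}$ and $\xi_1=h_j/\xi_2$. Consider the subsequent times, up to a duration $\log^2d$, during which it stays in $\cU$ with $\xi_1,\xi_2=O(d^{1/3})$. There $u=\nabla^\perp\tilde\psi+O(Ad)$, by Claim~\ref{cl:melnikov}. Hence $\tilde\psi(X)=h_j+o(A)$, which keeps $X$ in $\cU$ and implies $\xi_1,\xi_2\ge A$. It follows that
\[
\tfrac d{dt}\log\xi_1=\lambda+O(d^{1/3}),\qquad\tfrac d{dt}\log\xi_2=-\lambda+O(d^{1/3}).
\]
So $X$ crosses $\Pi_{j+1}$ transversally after a time $\lambda^{-1}\log(d^{2/3}/h_j)+O(1)$. Adding $2S$, we get the first formula.

During the following time interval of length $2S$,
\[
\tfrac d{dt}\tilde\psi(X)=-A\,\nabla^\perp\tilde\psi\cdot\nabla\varphi+O(Ad).
\]
By \eqref{eq:shadow} and the bounds on $\varphi$, we may replace $X$ by the rotated copy of $q$, and $\nabla^\perp\tilde\psi$ by $U$, with a further error $O(Ad)$. The second formula now follows from \eqref{eq:melnikov}.
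\end{proof}

We start trajectories on $\Pi_0$ at time $t_0=0$. Call a closed subarc of $\Pi_0$ \emph{good of order $j$} if, on this arc, $h_0,\dots,h_j\in\mathcal J$, the function $h_j$ takes every value in $\mathcal J$, and the oscillation of $t_j$ is at most one. On $\Pi_0$ we have $h_0=\tilde\psi+O(AS)$, and $AS=o(d^9)$. So there is a good arc of order $0$.

Take a good arc of order $j$. By \eqref{eq:return}, the range of $t_{j+1}$ on it has length at least $\lambda^{-1}\log\frac1{2\eta}-C$. We fix $\eta$ so that this is at least one. In a subinterval of length one, choose $\lfloor n/2\rfloor$ closed intervals of length $1/n$ at mutual distance at least $1/n$. Each of them is the image under $t_{j+1}$ of a subarc. On this subarc $\sin(kt_{j+1}+\vartheta)$ takes both values $\pm1$, so $h_{j+1}$ takes values below $0$ and above $AI/2$. Hence the subarc contains a good arc of order $j+1$.

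Trajectories from two different subarcs have crossing times with $1/n\le|t_{j+1}-t'_{j+1}|\le1$. By \eqref{eq:shadow}, they are at distance at least $c/n$ at time $t_{j+1}+S$. Each passage takes time at most $T_*=\frac p\lambda\log\frac1d+C$. Lemma~\ref{lem:count} gives
\[
\htop(X_1^u)\ge\frac{\log\lfloor n/2\rfloor}{T_*}\ge\Big(\frac25-o(1)\Big)\frac\lambda p .\qedhere
\]
\end{proof}

\section{An Euler building block with large entropy}\label{sec:block}

We now realize the wave \eqref{eq:wave} by an exact solution.

\begin{proposition}\label{prop:block}
For all $w_*\in\R$ and $K>0$, the model system has a regular solution with four curves such that $\|\Delta\psi_1\|_{L^\infty}<1$ and the following holds for some $\eta>0$. Every admissible field $u$ with $|u-\nabla^\perp\psi_1|\le\eta$ on $\R\times B_2$ satisfies $\htop(X_1^u)\ge K$.
\end{proposition}

\begin{proof}
Let $x^0$ be given by Lemma~\ref{lem:steadymodel}, with $\Lambda$ to be chosen at the end. We call its three curves \emph{old}. We apply Section~\ref{sec:horseshoe} to its stream function $\psi_1$, which we denote by $\psi$ after subtracting its value on $\Sigma$.

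The constants $c,C$ may depend on $x^0$, and $d$ is small depending on $x^0$. In contrast, $p$ denotes an \emph{absolute} exponent, which may increase from line to line. Note that $C\le d^{-1}$ for small $d$. The jump on the new interface and the amplitude of the wave will have sizes
\[
\varrho=d^{p_1}\qquad\text{and}\qquad a=d^{p_2}.
\]
The exponents $p$ in Steps 1--3 do not depend on $p_1$, which is taken large compared with them and is then fixed. No exponent $p$ depends on $p_2$, which is chosen last. Thus $p_1$ and $p_2$ are absolute constants.

\smallskip
\textbf{Step 1: steady solutions with a fourth curve.}
Let $m$ be four times a large prime. By \eqref{eq:period}, the quotient $m/T(d)$ varies by more than one as $d$ ranges over $[m^{-2},2m^{-2}]$. Choose $d$ in this interval so that $n=m/T(d)$ is an integer, and let $k=2\pi n$. Then $n$ is as required in \eqref{eq:wave}, and $0<n<m/4$. Add to $x^0$ the curve
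\[
\gamma_3(\theta)=\Gamma(\theta/\alpha_3),\qquad\alpha_3=2\pi/T=k/m,\qquad\eps_3=0 .
\]
This gives a time-independent solution $\bar x$. By Lemmas~\ref{lem:tame} and~\ref{lem:orbit}, it is $(2\sigma_1,d^{-p})$-tame with $\sigma_1=c/\log(1/d)$. The essential point is that $e^{-m\sigma_1/2}$ is negligible.

Consider the map $x\mapsto(F(x),\alpha_3,\eps_3)$ on time-independent configurations, at width $\sigma_1$. We claim that its differential at $\bar x$ has a right inverse of norm at most $d^{-p}$. We use \eqref{eq:lin} with $F=0$. The value of $\dot\eps_3$ is prescribed. Since $\eps_3=0$, the function $\rho_3$ does not appear in $\cK v$, so we can solve the normal equations on the old curves by Lemma~\ref{lem:steadymodel}(ii). The normal equation on the new curve then determines $\rho_3'$, and the tangential equations determine $\xi$ and $\dot\alpha$. No derivative is lost, because $\cD$ and $L$ are elliptic of first order on time-independent functions. Finally, adding $1/\alpha_3$ to $\rho_3$ amounts to differentiating in the level $d$. This changes $\dot\alpha_3$ by $-2\pi T'/T^2\ge1$, so $\dot\alpha_3$ can be prescribed too.

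The same procedure extends the variation in Lemma~\ref{lem:steadymodel}(iii) to an element of the kernel of this differential, of norm at most $d^{-p}$. The contraction mapping theorem now gives time-independent solutions $x(y)$, holomorphic in $y=(y_1,y_2,y_3)$ for $|y|\le d^p$ and real for real $y$. They satisfy $x(0)=\bar x$, $\|\partial_yx\|_{\sigma_1}\le d^{-p}$, and
\begin{equation}\label{eq:family}
\eps_3=y_3,\qquad m\alpha_3-\tfrac12\eps_3=k+y_2,\qquad
\partial_{y_1}\alpha_i=\alpha_i^0+o(1),\quad\partial_{y_1}\eps_i=O(1)\quad(i\le2).
\end{equation}
Thus $y_1$ moves the old frequencies, $y_2$ is the detuning of the wave, and $y_3$ is the new jump.

\smallskip
\textbf{Step 2: choice of the parameters.}
Set $y_2=0$. The divisors of the new curve then depend only on $y_3$:
\[
\Omega_3=2\pi\Big(l+\frac{nj}m\Big)+\frac{j}{2m}\,y_3,\qquad
\Omega_3^*=2\pi\Big(l+\frac{nj}m\Big)+\frac{j-m\sgn j}{2m}\,y_3 .
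\]
For $j\in4\Z\setminus\{0\}$ their slopes have modulus at least $1/m$, except for $\Omega_3^*(l,\pm m)=2\pi(l\pm n)$. After removing a set of measure $O(m\varrho^2)$, we can therefore choose $y_3\in[\varrho,2\varrho]$ so that
\begin{equation}\label{eq:div3}
|\Omega_3(l,j)|,\ |\Omega_3^*(l,j)|\ge\varrho^2|j|^{-3},\qquad\text{except that }\Omega_3^*(\mp n,\pm m)=0 .
\end{equation}
Since $m/4$ is prime and $0<n<m/4$, we also have
\begin{equation}\label{eq:low}
|\Omega_3^*(l,j)|\ge1/m\qquad\text{for }j\in4\Z,\ |j|<m,\ (l,j)\ne(0,0).
\end{equation}

For $y_1\in[0,\varrho]$ the old parameters are within $\varrho^{1/2}$ of $\mu^0$. Their Diophantine conditions with $|j|\le c\varrho^{-1/8}$ persist, with constant $\kappa/2$. For larger $|j|$, the derivatives of the divisors in $y_1$ have modulus at least $c|j|$, by \eqref{eq:family}. Requiring these divisors to have modulus at least $|j|^{-100}$ removes a set of $y_1$ of measure $o(\varrho)$. We fix $y_1$ so that the old parameters lie in $\DC(c,100,J)$. Let
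\[
y_*=(y_1,0,y_3),\qquad x_*=x(y_*),\qquad\cL_*=\cL_{x_*}.
\]
Then $\|x_*-\bar x\|_{\sigma_1}\le d^{-p}\varrho$.

Let $\psi_*$ be the function $\psi_1$ of $x_*$, minus the same constant as before. Let $v_{\mathbf c}$ be the normal variation whose only nonzero component is $\rho_3=\cos(m\theta-kt)$. Let $\phi_{\mathbf c}$ be the corresponding variation of $\psi_1$ at $x_*$. The set $\{z\in\cO:|\psi|\le d/2\}$ is at distance at least $cd$ from the curves $\gamma_1,\gamma_2,\gamma_3$. On this set, uniformly in $t$,
\begin{equation}\label{eq:compare}
\|\psi_*-\psi\|_{C^5}\le d^{-p}\varrho,\qquad\Big\|\frac m{ky_3}\phi_{\mathbf c}-\varphi\Big\|_{C^1}\le d^{-p}\varrho\le d^2 .
\end{equation}
Multiplying $\psi_*-\psi$ by a cutoff function of $\psi/d$, we obtain a symmetric $\tilde\psi$ such that $\tilde\psi=\psi_*$ near $\cU$ and $\|\tilde\psi-\psi\|_{C^5(\cO)}\le d^{10}$.

\smallskip
\textbf{Step 3: the linearized operator at the resonance.}
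Let $\bs$ equal $\sin(m\theta-kt)$ on the new curve and zero on the old ones. Let $g_{\bs}$ denote the coefficient of $\bs$ in the Fourier series of $g$. Put $\tau=201$.

\begin{claim}\label{cl:resonant}
For $s\le d$ and every odd $g\in\cA_s$, there are $v$ and $\beta\in\R$ such that
\[
\cL_*v+\beta\bs=g,\qquad|v|_{s,\tau}+|\beta|\le d^{-p}\varrho^{-2}\|g\|_s .
\]
Moreover, the functional $v\mapsto(\cL_*v)_{\bs}$ has negligible norm with respect to $|\cdot|_{0,\tau}$.
\end{claim}

\begin{proof}[Proof of Claim]
The block of $\cL_*$ that involves only old unknowns and old equations differs from $\cL_{x^0}$ by $d^{-p}\varrho$ in its parameters and kernels. By Lemma~\ref{lem:pert}, it is $(d,\tau,C)$-solvable. We set $\dot\eps_3=0$ and solve the old equations with this block, ignoring $\rho_3$. Next we solve
\[
\cD_3\rho_3+\beta\bs=g_3-(\cK v_{\rm old})_3
\]
by means of \eqref{eq:div3}. The right side has norm at most $d^{-p}\|g\|_s$.

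The remaining error is $\cK\rho_3$. The kernels $\mathsf k_{i3}$ contain the factor $\eps_3\le2\varrho$ and belong to $\cA_{\sigma_1}$. So the norm of $\cK$ on a mode of $\rho_3$ with frequency $j$ is at most $d^{-p}\varrho e^{-\sigma_1|j|/2}$. Using \eqref{eq:low} for $|j|<m$ and \eqref{eq:div3} for $|j|\ge m$, we get
\[
\|\cK\rho_3\|_s\le d^{-p}\varrho\Big(m+\varrho^{-2}\sup_{|j|\ge m}|j|^3e^{-\sigma_1|j|/2}\Big)\|g\|_s\le\tfrac12\|g\|_s .
\]
Iteration proves the first assertion. For the second, $(\cD\rho)_{\bs}=0$ by \eqref{eq:div3}, and $|(\cK v)_{\bs}|\le d^{-p}e^{-m\sigma_1/2}|v|_{0,\tau}$.
\end{proof}

We now fix $p_1$, so that powers of $\varrho$ are absorbed in $d^{\pm p}$.

\smallskip
\textbf{Step 4: the periodic solution.}
By Step 2, all the divisors $\Omega_i(\pm n,j)$, $j\in4\Z$, have modulus at least $d^p$ at $y_*$. Only those with $|j|\le Cm$ can be small, so this remains true for $y$ in a complex ball of radius $d^p$ about $y_*$. On this ball, the lift $\dot x_{\mathbf c}(y)$ of $v_{\mathbf c}$ at $x(y)$ is holomorphic in $y$, and $\|\dot x_{\mathbf c}(y)\|_{2d}\le d^{-p}$. It has only the time frequencies $\pm n$, so its $\dot\alpha$ component is zero. Define
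\[
x_a(y)=x(y)+a\,\dot x_{\mathbf c}(y).
\]
By \eqref{eq:family}, $\cD v_{\mathbf c}=-y_2\bs$, while $\cK v_{\mathbf c}$ is negligible. Formula \eqref{eq:lin} and Taylor's formula give
\begin{equation}\label{eq:approx}
F(x_a(y))=-ay_2\,\bs\,\nu(y)+a^2F^{(2)}(y)+O(d^{-p}a^3)\qquad\text{in }\cA_{2d}.
\end{equation}
Here $\nu(y)$ is taken at $x(y)$. The term $F^{(2)}(y)=O(d^{-p})$ has only the time frequencies $0$ and $\pm2n$.

We check the hypotheses of Proposition~\ref{prop:newton} for $x_a=x_a(y_*)$, with $\sigma=d$, $E=a^2$ and $M=d^{-p}$. Tameness is inherited from $\bar x$. Hypothesis (i) follows from Step 2, because $x_a$ has the same parameters as $x_*$ and we may take $M\ge m$.

Let $\cL_a=\cL_{x_a}$, and let $v^{(1)},v^{(2)},v^{(3)}$ be the normal parts of the derivatives of $x_a(y)$ in $y_1,y_2,y_3$ at $y_*$. Their norms are at most $d^{-p}$. We differentiate \eqref{eq:approx} in $y$ by Cauchy's estimates, and use \eqref{eq:lin} with $F(x_a)=O(d^{-p}a^2)$. Up to errors $O(d^{-p}a^2)$, this gives
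\begin{equation}\label{eq:transversal}
\cL_av^{(2)}=-a\bs,\qquad\text{and}\qquad\cL_av^{(q)}=0,\quad\dot\alpha[v^{(q)}]=\partial_{y_q}\alpha\quad\text{for }q=1,3.
\end{equation}
Put $\tilde\bs=-a^{-1}\cL_av^{(2)}=\bs+O(d^{-p}a)$. The operators $\cL_a$ and $\cL_*$ have the same $\cD$, and their kernels differ by $O(d^{-p}a)$. By Claim~\ref{cl:resonant} and a Neumann series, we can solve $\cL_av+\beta\tilde\bs=g$ with $|v|_{s,\tau}+|\beta|\le d^{-p}\|g\|_s$. Taking the coefficient of $\bs$, we find $\beta=g_{\bs}+O(d^{-p}a)\|g\|_s$. Therefore $\tilde v=v-\beta a^{-1}v^{(2)}$ satisfies
\begin{equation}\label{eq:inverse}
\cL_a\tilde v=g,\qquad|\tilde v|_{s,\tau}\le d^{-p}\big(\|g\|_s+a^{-1}|g_{\bs}|\big)\qquad(s\le d).
\end{equation}
This proves (ii). For $g=-F(x_a)\wedge\gamma'$, formula \eqref{eq:approx} gives $\|g\|_d\le d^{-p}a^2$. It also gives $|g_{\bs}|\le d^{-p}a^3$, since $F^{(2)}$ has no time frequency $\pm n$. So \eqref{eq:inverse} proves (iv).

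For (iii), take $v^{(1)}+d^{p'}v^{(3)}$, where the absolute exponent $p'$ is so large that $d^{p'}\partial_{y_3}\alpha_i=o(1)$ for the old curves. By \eqref{eq:transversal} and \eqref{eq:inverse}, a correction of size $O(d^{-p}a)$ turns it into a vector $v^\sharp\in\ker\cL_a$. By \eqref{eq:family},
\[
\dot\alpha_i[v^\sharp]=\alpha_i^0+o(1)\quad(i\le2),\qquad\dot\alpha_3[v^\sharp]=\frac{d^{p'}}{2m}+O(d^{-p}a),
\]
and (iii) follows when $p_2$ is large.

The number $M$ does not depend on $p_2$, so $E\le M^{-C(\tau)}$ for a large absolute $p_2$. Proposition~\ref{prop:newton} gives a regular solution $x$ with $\|x-x_a\|_{d/2}\le2a^{9/5}$.

\smallskip
\textbf{Step 5: the entropy.}
The values of the vorticity of $x$ are within $o(1)$ of those of $x^0$, so $\|\Delta\psi_1\|_{L^\infty}<1$. The set $\cU$ is at distance at least $cd$ from the curves. Hence the velocity on $\cU$ is a holomorphic function of the configuration on a ball of radius $d^p$, bounded by $d^{-p}$. For the solution $x$ this gives
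\[
\nabla^\perp\psi_1=\nabla^\perp(\psi_*+a\phi_{\mathbf c})+O(d^{-p}a^{9/5})\qquad\text{on }\R\times\cU .
\]
Let $A=ay_3k/m$, so that $d^{p_1+p_2+1}\le A\le d^{10}$. By \eqref{eq:compare}, if $p_2$ is large, then
\[
|\nabla^\perp\psi_1-\nabla^\perp(\tilde\psi+A\varphi)|\le Ad/2\qquad\text{on }\R\times\cU .
\]
Take $\eta=Ad/2$. By Proposition~\ref{prop:horseshoe}, every field $u$ as in the statement satisfies
\[
\htop(X_1^u)\ge\frac{\Lambda}{3(p_1+p_2+1)} .
\]
Since $p_1$ and $p_2$ are absolute constants, it suffices to start with $\Lambda=3(p_1+p_2+1)K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\mathcal R$ be the set of velocity fields $u=\nabla^\perp\psi$ of regular solutions of torus systems such that $\|\curl u\|_{L^\infty}<1$. We include $u=0$, which corresponds to the configuration with no curves.

\begin{lemma}\label{lem:insert}
Let $u\in\mathcal R$ and $K>0$. For small $r>0$ there are fields $u_r\in\mathcal R$, with spatial Lipschitz constants bounded independently of $r$ and $t$, such that $u_r\to u$ uniformly as $r\to0$. Each $u_r$ has a neighborhood in the uniform norm in which every admissible field has entropy at least $K$.
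\end{lemma}

\begin{proof}
Let $x^{\rm out}$ be a regular solution with velocity $u$. Near the origin, $\curl u$ equals the constant $w_*=\sum_i\eps_i(1-|R_iD_i|)$. Let $x^{\rm in}$ be the solution given by Proposition~\ref{prop:block} for this $w_*$ and $K$. We regard $x_0=(x^{\rm out},x^{\rm in})$ as a configuration of a torus system, giving the scale $r$ to the curve $0$ of $x^{\rm in}$ and the scale $r^2$ to its other curves. Denote the equation and its normal linearization by $F^r$ and $\cL^r$.

\smallskip
\textbf{The limit $r\to0$.}
We average the kernels over the four rotations and discard terms independent of $z$. A domain acts on a curve of larger scale through terms that are analytic in $r$ and contain a factor $r^2$. Between curves of the same scale, the logarithmic part of $G$ gives terms independent of $r$. All other terms that depend on $r$ have the form
\[
R^{-2}\big(f(Rz)-f(0)\big),\qquad R\in\{r,r^2\},
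\]
where $f$ is analytic near $0$, depends analytically on the data, and is invariant under $z\mapsto\ii z$. Such a function satisfies
\[
f(z)=f(0)+\tfrac14\Delta f(0)\,|z|^2+O(|z|^4).
\]
So these terms are analytic in $r$ as well, and equal $\frac14\Delta f(0)|z|^2$ at $r=0$. As in Lemma~\ref{lem:tame}, it follows that $x_0$ is $(\sigma,M)$-tame with constants independent of small $r$. Moreover $F^r$, $\mathsf k$ and $\mathsf p$ differ by $O(r)$ from their values at $r=0$, on a fixed complex ball about $x_0$.

At $r=0$, the equations of the outer curves are those of their original system. The equations of the inner curves are those of the model system, with background $\sum_{\rm out}\eps_i(1-|R_iD_i(t)|)$. Hence $F^0(x_0)=0$, and
\[
\cL^0=\begin{pmatrix}\cL_{x^{\rm out}}&0\\ \cK'&\cL_{x^{\rm in}}\end{pmatrix},
\]
where $\cK'$ satisfies \eqref{eq:smoothing}. Both diagonal blocks are solvable, so $\cL^0$ is solvable. The vector $v^\sharp$ of $x^{\rm out}$ extends to an element of $\ker\cL^0$. Adding a large multiple of the vector $v^\sharp$ of $x^{\rm in}$, we obtain an element of $\ker\cL^0$ with all $\dot\alpha_i\ne0$.

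\smallskip
\textbf{Construction of $u_r$.}
The parameters of $x_0$ are Diophantine and do not depend on $r$. By Lemma~\ref{lem:pert}, $\cL^r$ is solvable with constants independent of small $r$. The kernel vector therefore persists after a correction of size $O(r)$. Also $F^r(x_0)=O(r)$. Thus Proposition~\ref{prop:newton} applies with $E=r$ and with $\sigma,\tau,M$ independent of $r$. It gives regular solutions $x_r$ with $\|x_r-x_0\|_{\sigma/2}\to0$. Let $u_r$ be their velocity fields.

The values of $\curl u_r$ converge to values of $\curl u$ or of the vorticity $\Delta\psi_1^{\rm in}$ of the block. So $u_r\in\mathcal R$ for small $r$. The vorticities are bounded and converge to $\curl u$ in $L^1$, uniformly in time, so $u_r\to u$ uniformly. The norm $\|\nabla^2\cN[D]\|_{L^\infty}$ is invariant under dilations of $D$, and it is bounded on $C^2$-compact families of domains. Hence the fields $u_r$ are uniformly Lipschitz. Finally, the expansion above shows that
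\[
r^{-2}u_r(t,r^2z)\longrightarrow\nabla^\perp\psi_1^{\rm in}(t,z)\qquad\text{uniformly on }\R\times B_2 .
\]
Let $\eta$ be as in Proposition~\ref{prop:block}. For small $r$, that proposition applies, after dilation, to every admissible field within $r^2\eta/2$ of $u_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a Lipschitz function $f$ on $\T^2$,
\[
[f]_\omega\le\sup_{0<s\le1}\frac{\min\big(s\operatorname{Lip}f,\,2\|f\|_{C^0}\big)}{\omega(s)} .
\]
Since $s/\omega(s)\to0$, uniform convergence with bounded Lipschitz constants implies convergence in the norm of $c_\omega$. In particular $\mathcal R\subset C_{\rm per}(\R;c_\omega)$, and the convergence in Lemma~\ref{lem:insert} takes place in this space.

Let $\mathcal E$ be the closure of $\mathcal R$ in $C_{\rm per}(\R;c_\omega)$. It is a complete metric space and contains $0$. The weak form of \eqref{eq:euler} and the bound $\|\curl u\|_{L^\infty}\le1$ pass to uniform limits. This proves (i), and it shows that every element of $\mathcal E$ is admissible.

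For each integer $K\ge1$, Lemma~\ref{lem:insert} shows that the interior of $\{u\in\mathcal E:\htop(X_1^u)\ge K\}$, relative to $\mathcal E$, has all of $\mathcal R$ in its closure. This interior is therefore open and dense in $\mathcal E$. Intersecting over $K$ proves (ii). By Baire's theorem the intersection is dense in $\mathcal E$, so it contains fields arbitrarily close to $0$. This also proves Theorem~\ref{thm:exist}.
\end{proof}

\begin{thebibliography}{dLGJV05}

\bibitem[AS26]{AS26} T. Alazard and A. R. Said, \emph{Generic small-scale creation in the two-dimensional Euler equation}, arXiv:2603.13079.

\bibitem[AW06]{AW06} J. Andersson and G. S. Weiss, \emph{Cross-shaped and degenerate singularities in an unstable elliptic free boundary problem}, J. Differential Equations \textbf{228} (2006).

\bibitem[AP82]{AP82} H. Aref and N. Pomphrey, \emph{Integrable and chaotic motions of four vortices I. The case of identical vortices}, Proc. Roy. Soc. London Ser. A \textbf{380} (1982).

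\bibitem[BC94]{BC94} H. Bahouri and J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Rational Mech. Anal. \textbf{127} (1994).

\bibitem[BBP22]{BBP22} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, \emph{Lagrangian chaos and scalar advection in stochastic fluid mechanics}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[BHM23]{BHM23} M. Berti, Z. Hassainia and N. Masmoudi, \emph{Time quasi-periodic vortex patches of Euler equation in the plane}, Invent. Math. \textbf{233} (2023).

\bibitem[Bow71]{Bow71} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{153} (1971).

\bibitem[BCJ25]{BCJ25} E. Bru\'e, M. Colombo and C. J. P. Johansson, \emph{Lyapunov exponents, entropy and mixing for DiPerna--Lions flows}, arXiv:2510.02921.

\bibitem[Bur82]{Bur82} J. Burbea, \emph{Motions of vortex patches}, Lett. Math. Phys. \textbf{6} (1982).

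\bibitem[CR71]{CR71} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971).

\bibitem[CF13]{CF13} N. Crouseilles and E. Faou, \emph{Quasi-periodic solutions of the 2D Euler equation}, Asymptot. Anal. \textbf{81} (2013).

\bibitem[dFHT21]{dFHT21} E. de Faria, P. Hazard and C. Tresser, \emph{Genericity of infinite entropy for maps with low regularity}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{22} (2021).

\bibitem[dLGJV05]{dLGJV05} R. de la Llave, A. Gonz\'alez, \`A. Jorba and J. Villanueva, \emph{KAM theory without action-angle variables}, Nonlinearity \textbf{18} (2005).

\bibitem[DN05]{DN05} T. Downarowicz and S. Newhouse, \emph{Symbolic extensions and smooth dynamical systems}, Invent. Math. \textbf{160} (2005).

\bibitem[EH22]{EH22} T. M. Elgindi and Y. Huang, \emph{Regular and singular steady states of 2D incompressible Euler equations near the Bahouri--Chemin patch}, arXiv:2207.12640.

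\bibitem[FHM26]{FHM26} L. Franzoi, T. Hmidi and R. Montalto, \emph{Time-periodic vortices near translating symmetric dipole patches}, arXiv:2607.07613.

\bibitem[HHM23]{HHM23} Z. Hassainia, T. Hmidi and N. Masmoudi, \emph{Rigorous derivation of the leapfrogging motion for planar Euler equations}, arXiv:2311.15765.

\bibitem[HHR23]{HHR23} Z. Hassainia, T. Hmidi and E. Roulley, \emph{Invariant KAM tori around annular vortex patches for 2D Euler equations}, arXiv:2302.01311.

\bibitem[HHR24]{HHR24} Z. Hassainia, T. Hmidi and E. Roulley, \emph{Desingularization of time-periodic vortex motion in bounded domains via KAM tools}, arXiv:2408.16671.

\bibitem[HMW20]{HMW20} Z. Hassainia, N. Masmoudi and M. H. Wheeler, \emph{Global bifurcation of rotating vortex patches}, Comm. Pure Appl. Math. \textbf{73} (2020).

\bibitem[HMV13]{HMV13} T. Hmidi, J. Mateu and J. Verdera, \emph{Boundary regularity of rotating vortex patches}, Arch. Ration. Mech. Anal. \textbf{209} (2013).

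\bibitem[HTZ26]{HTZ26} D. Huang, J. Tong and X. Zheng, \emph{Uniformly rotating vortex patches with 90-degree corners}, arXiv:2608.13134.

\bibitem[Ito70]{Ito70} S. Ito, \emph{An estimate from above for the entropy and the topological entropy of a $C^1$-diffeomorphism}, Proc. Japan Acad. \textbf{46} (1970).

\bibitem[JM26]{JM26} C. J. P. Johansson and G. Mescolini, \emph{Topological entropy is generically infinite for non-Lipschitz velocity fields}, arXiv:2604.01077.

\bibitem[KNS78]{KNS78} D. Kinderlehrer, L. Nirenberg and J. Spruck, \emph{Regularity in elliptic free boundary problems I}, J. Analyse Math. \textbf{34} (1978).

\bibitem[K\v S14]{KS14} A. Kiselev and V. \v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. \textbf{180} (2014).

\bibitem[LZ26]{LZ26} M. Latocca and S. M. Zodji, \emph{Smoothness and generic non-analyticity of particle trajectories for the two-dimensional Euler equations}, arXiv:2612.23978.

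\bibitem[Mel63]{Mel63} V. K. Melnikov, \emph{On the stability of the center for time-periodic perturbations}, Trans. Moscow Math. Soc. \textbf{12} (1963).

\bibitem[New78]{New78} S. E. Newhouse, \emph{Topological entropy and Hausdorff dimension for area preserving diffeomorphisms of surfaces}, Ast\'erisque \textbf{51} (1978).

\bibitem[PW90]{PW90} L. M. Polvani and J. Wisdom, \emph{Chaotic Lagrangian trajectories around an elliptical vortex patch embedded in a constant and uniform background shear flow}, Phys. Fluids A \textbf{2} (1990).

\bibitem[Yan80]{Yan80} K. Yano, \emph{A remark on the topological entropy of homeomorphisms}, Invent. Math. \textbf{59} (1980).

\bibitem[Yud63]{Yud63} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963).

\end{thebibliography}

\end{document}
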